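\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\row}{\mathit{row}}

\title{Envy-Free Cake Cutting with Unequal Entitlements\\ Needs Quadratically Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many cuts are needed to divide a cake without envy among $n$ agents with unequal entitlements. With equal entitlements, $n-1$ cuts suffice~\cite{Str80,Su99}. With unequal entitlements, $3n-4$ cuts suffice for the weaker goal of proportionality~\cite{CNS20}. For weighted envy-freeness (WEF), the best bounds that we are aware of are $2n-2$ from below~\cite{SH19} and $\mathcal{O}(n^2)$ from above~\cite{SW85}.

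We show that the answer is $\Theta(n^2)$: some instances require $\binom{n}{2}$ cuts. Quadratically many cuts remain necessary for every constant-factor approximation of WEF, even if there are only two distinct entitlements.

We also determine what can be gained by tolerating envy up to a larger factor $\alpha$. For $\alpha\le n/\log_2 n$, a proportional $\alpha$-WEF allocation needs $\Theta(n^2/\alpha)$ cuts in the worst case. Without proportionality, the optimal number of intervals that an agent receives per $1/n$ of her entitlement (rounded up) is $\Theta\big(1+\frac{n}{\alpha\log 2\alpha}\big)$.
\end{abstract}

\section{Introduction}
In cake cutting, a divisible resource, modeled as the interval $[0,1]$, has to be shared among $n$ agents. Agent $i$ evaluates subsets of the cake with a probability measure $v_i$. Often the agents do not have the same claim on the resource, as with partners who invested different amounts or districts of different populations. Each agent $i$ therefore has an \emph{entitlement} $w_i>0$, where $\sum_i w_i=1$.

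An allocation $\langle A_1,\dots,A_n\rangle$ is \emph{proportional} if $v_i(A_i)\ge w_i$ for all $i$. It is \emph{weighted envy-free} (WEF) if nobody thinks that another agent receives more per unit of entitlement, i.e., $v_i(A_i)/w_i\ge v_i(A_j)/w_j$ for all $i$ and $j$. WEF implies proportionality, and WEF allocations always exist~\cite{DS61,SW85}. However, a share of land or time is of little use if it comes in many fragments, so one wants to make few cuts. A linear number of cuts is known to be enough in two settings:
\begin{itemize}
\item \emph{Envy-freeness with equal entitlements.} There is an envy-free allocation that gives each agent a single interval, and so uses $n-1$ cuts~\cite{Str80,Su99}.
\item \emph{Proportionality with arbitrary entitlements.} Segal-Halevi~\cite{SH19} showed that $2n-2$ cuts can be necessary and that $\mathcal{O}(n\log n)$ are sufficient. Crew, Narayanan and Spirkl~\cite{CNS20} lowered the upper bound to $3n-4$.
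\end{itemize}

For WEF with arbitrary entitlements, a theorem of Stromquist and Woodall~\cite{SW85} gives $\mathcal{O}(n^2)$ cuts. It does so by making \emph{all} agents agree that $A_j$ is worth exactly $w_j$. This is much more than WEF asks for, and with equal entitlements it wastes a factor of order $n$. The only lower bound we know of is the bound $2n-2$ inherited from proportionality. This raises the following question:

\begin{quote}
\begin{center}
\emph{Can envy be avoided with a linear, or even a subquadratic, number of cuts when entitlements are unequal?}
\end{center}
\end{quote}

We prove that it cannot. In the worst case, avoiding envy costs as many cuts as full agreement, up to a constant factor. We then consider $\alpha$-WEF allocations, in which $\alpha\cdot v_i(A_i)/w_i\ge v_i(A_j)/w_j$ for all $i$ and $j$, and obtain two tight trade-offs between $\alpha$ and fragmentation.

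\subsection{Technical Overview}
Besides the total number of cuts, we look at the fragmentation suffered by individual agents. We call an allocation \emph{$k$-fragmented} if each agent $j$ receives at most $k\lceil nw_j\rceil$ intervals.\footnote{The allowance has to depend on the entitlement. Suppose that $n-1$ agents with tiny entitlements each want only their own small spot, and the last agent values the cake uniformly. For any fixed $\alpha$, the last agent must receive almost everything between the spots, hence $\Omega(n)$ intervals.} Thus an agent with at most average entitlement gets at most $k$ intervals, and there are at most $2nk$ intervals overall. Our results are collected in the following theorem, where all hidden constants are absolute.

\begin{theorem}\label{thm:main}
Let $n\ge 2$ and $\alpha\ge 1$.
\begin{enumerate}
\item[(i)] Some instance needs $\binom n2$ cuts for a WEF allocation, and $2(n-1)^2$ cuts always suffice. Some instance with two distinct entitlements needs $\Omega(n^2/\alpha^3)$ cuts for an $\alpha$-WEF allocation.
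\item[(ii)] If $\alpha\le n/\log_2 n$, the worst-case number of cuts needed for an allocation that is both proportional and $\alpha$-WEF is $\Theta(n^2/\alpha)$.
\item[(iii)] The least integer $k$ such that every instance has a $k$-fragmented $\alpha$-WEF allocation is $\Theta\big(1+\frac{n}{\alpha\log 2\alpha}\big)$.
\end{enumerate}
\end{theorem}

The lower bounds rest on a difference of scale. Take $h$ \emph{heavy} agents with equal entitlements. Divide the cake into very many cells, color the cells cyclically with these agents, and let each heavy agent value only her own color. Add \emph{light} agents with tiny entitlements and uniform valuations. A heavy agent cannot single out her color with few cuts, so her piece is worth roughly its length to her. A light agent's piece, on the other hand, is shorter than one cell. If it lies within a single color, the owner of that color values it at $h$ times its length and envies it. Hence every light agent has to collect a fragment from $\Omega(h)$ different colors. With $h\approx n/2$ this forces $\Omega(n^2)$ cuts. Stacking $\Theta(\log 2\alpha)$ such layers gives the lower bound in (iii). Giving every agent a scale of her own, and adding a linear independence argument, gives $\binom n2$.

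The upper bounds in (i) and (ii) follow quickly from~\cite{SW85}. The one in (iii) takes more work. We maintain a partial allocation with little envy and a pool of unallocated cake. Whenever possible, an agent trades her piece for a piece of the pool that she values twice as much and that nobody envies too much. The difficulty is to find such a trade with few intervals. We offer a piece to an agent chosen by a score that decays exponentially with her rank in the order of entitlements. This choice guarantees that no heavier agent objects. If a lighter agent objects, her value is so concentrated on the offered piece that she can trade for a part of it herself. Once the pool is worth little to everybody, we try to distribute all of it. Again, either nobody objects or an objection yields a trade.

\subsection{Related Work}
Cake cutting goes back to Steinhaus~\cite{Ste48}, and we mention only the work closest to ours. Dubins and Spanier~\cite{DS61} proved that there are measurable partitions whose parts have prescribed values for all agents. Stromquist and Woodall~\cite{SW85} bounded the number of intervals needed for one such part, and showed that their bound is sharp for irrational values. That lower bound concerns exact agreement and does not apply to envy-freeness. Procedures for exact and approximate WEF appear in~\cite{RW98,Zen00}. Cseh and Fleiner~\cite{CF20} study the number of queries, rather than cuts, needed for proportionality with unequal entitlements. WEF for indivisible goods is studied in~\cite{CISZ21}.

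We use several existing ideas. Interleaving the supports of different agents is a standard way to force cuts, used for instance in~\cite{SH19}. The recursion in Lemma~\ref{lem:prop} is that of Segal-Halevi~\cite{SH19}, to which we add one measure for each group of agents. Letting agents repeatedly trade their shares for better unallocated ones comes from Arunachaleswaran et al.~\cite{ABKR19} for cakes and from Chaudhury et al.~\cite{CKMS20} for indivisible goods. Both of these papers assume equal entitlements.

\section{Preliminaries}
An instance consists of agents $[n]$, probability measures $v_1,\dots,v_n$ on $[0,1]$ given by densities, and positive entitlements $w_1,\dots,w_n$ with sum $1$. A \emph{piece} is a finite union of intervals. We identify pieces that differ in finitely many points. For a piece $S$, we write $|S|$ for its length and $c(S)$ for the number of its maximal intervals. An \emph{allocation} is a partition $A=\langle A_1,\dots,A_n\rangle$ of the whole cake into pieces. It uses $\sum_j c(A_j)-1$ cuts.

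\paragraph{Fairness:} Exact WEF is the case $\alpha=1$ of the following definition.

\begin{definition}
For $\alpha\ge1$, an allocation $A$ is $\alpha$-WEF if $v_i(A_j)/w_j\le \alpha\cdot v_i(A_i)/w_i$ for all $i,j\in[n]$.
\end{definition}

This property is unchanged if we scale one valuation, or all entitlements, by a positive constant. Multiplying the inequality by $w_j$ and summing over $j$ gives the following.

\begin{observation}\label{obs:share}
In an $\alpha$-WEF allocation, $v_i(A_i)\ge w_i/\alpha$ for all $i$.
\end{observation}

\paragraph{Splitting a piece:} We use one external result.

\begin{theorem}[Stromquist and Woodall~\cite{SW85}]\label{thm:sw}
Given $r\ge2$ nonatomic probability measures on a circle and $t\in[0,1]$, there is a union of at most $r-1$ arcs that has measure $t$ under each of them.
\end{theorem}

Let $\nu_1,\dots,\nu_r$ be finite nonatomic measures on the cake. A piece $T\subseteq S$ is a \emph{$t$-fraction of $S$} for these measures if $\nu_l(T)=t\,\nu_l(S)$ for all $l$.

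\begin{lemma}\label{lem:split}
Let $S$ be a piece and let $r$ finite nonatomic measures be given.
\begin{enumerate}
\item[(a)] If $r\ge2$ and $t\in[0,1]$, then at most $2(r-1)$ new cuts split $S$ into a $t$-fraction and a $(1-t)$-fraction.
\item[(b)] If $r\ge 1$ and $t_1,\dots,t_s\ge0$ have sum $1$, then $S$ has a partition $T_1,\dots,T_s$ in which each $T_j$ is a $t_j$-fraction of $S$ and $c(T_j)\le t_j\,c(S)+8r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. For (a), join the intervals of $S$ end to end to form a circle. Replace each measure that vanishes on $S$ by length, normalize all measures, and apply Theorem~\ref{thm:sw}.

For (b), first consider a split into two parts. Add a measure that spreads mass $1$ uniformly over each maximal interval of $S$, and apply (a). This makes at most $2r$ new cuts. The resulting $t$-fraction $T$ contains at most $t\,c(S)$ entire maximal intervals of $S$. Every other maximal interval of $T$ ends at a new cut, and no two of them end at the same cut. Hence
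\begin{equation}\label{eq:two}
c(T)\le t\,c(S)+2r,
\end{equation}
and the same holds for the other part with $1-t$ in place of $t$.

In general, indices with $t_j=0$ get the empty piece. For a set $I$ of the remaining indices, write $t(I)=\sum_{j\in I}t_j$. If $|I|\ge2$, then $I$ splits into two nonempty sets, each of which is a singleton or has total at most $\frac23t(I)$. Indeed, split off an index with $t_j\ge\frac13t(I)$ if there is one, and otherwise collect indices until their total first reaches $\frac13t(I)$. Split $S$ recursively along the resulting binary tree.

Let $\{j\}=I_0\subset I_1\subset\dots\subset I_b$ be the path from leaf $j$ to the root. Then $t(I_1)\ge t_j$, and $t(I_{a+1})\ge\frac32t(I_a)$ for $1\le a<b$. Applying~\eqref{eq:two} along this path gives
\[
c(T_j)\le t_j\,c(S)+2r\sum_{a=0}^{b-1}\frac{t_j}{t(I_a)}\le t_j\,c(S)+2r(1+3).\qedhere
\]
\end{proof}

\section{Lower Bounds}
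In this section we specify entitlements through positive \emph{weights} with total $W$. An agent's entitlement is her weight divided by $W$.

\subsection{Approximate Envy-Freeness}

\paragraph{The layered instance:} Fix $\alpha\ge1$ and partition the agents into $d\ge2$ nonempty layers $L_1,\dots,L_d$ of sizes $h_1,\dots,h_d$. Every agent of $L_t$ has weight $\omega_t$, where
\[
\varepsilon=\frac1{2\alpha n^2},\qquad \omega_1=1,\qquad N_t=\Big\lceil\frac{2n^2}{\varepsilon\omega_t}\Big\rceil,\qquad \omega_{t+1}=\frac{\omega_t}{\alpha h_tN_t}\qquad(1\le t<d).
\]
All weights outside $L_1$ are at most $1/(4n^4)$. Therefore $h_1\le W\le h_1+\frac12$ and $W\le n$, and all agents outside $L_1$ have entitlement at most $1/n$.

For $t<d$, divide the cake into $h_tN_t$ equal cells, called \emph{$t$-cells}, and color them cyclically with the agents of $L_t$. An agent of $L_t$ has density $h_t$ on the $t$-cells of her color and density $0$ elsewhere. The agents of $L_d$ have density $1$. For $t<d$ and every piece $S$, we have
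\begin{equation}\label{eq:avg}
|S|=\frac1{h_t}\sum_{i\in L_t}v_i(S).
\end{equation}

Given an allocation $A$, let $\lambda_i=v_i(A_i)/\omega_t$ for $i\in L_t$, and let $\Lambda_t=\max_{i\in L_t}\lambda_i$.

\begin{lemma}\label{lem:layers}
Let $A$ be an $\alpha$-WEF allocation of the layered instance with at most $2n^2$ intervals in total.
\begin{enumerate}
\item[(a)] For $i\in L_t$, we have $\frac1{\alpha W}\le\lambda_i\le |A_i|/\omega_t+\varepsilon$.
\item[(b)] We have $\sum_{i\in L_1}\lambda_i\le1+h_1\varepsilon$ and $\Lambda_1\le2\alpha/h_1$.
\item[(c)] For $j\in L_{t+1}$, there is a set $Q_j\subseteq L_t$ of at most $2c(A_j)$ agents such that
\[
\frac{|A_j|}{\omega_{t+1}}\le\frac{\alpha}{h_t}\sum_{i\in Q_j}\lambda_i.
\]
Moreover, $\lambda_j\le 4\alpha\,c(A_j)\,\Lambda_t/h_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) is Observation~\ref{obs:share}. The upper bound is clear for $t=d$. For $t<d$, the density of $i$ has period $1/N_t$ and mean $1$. Thus $v_i(I)\le|I|+1/N_t$ for every interval $I$, and so $v_i(A_i)\le|A_i|+2n^2/N_t\le|A_i|+\varepsilon\omega_t$.

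Summing (a) over $L_1$ gives the first part of (b). For $i\in L_1$, equation~\eqref{eq:avg} and $\alpha$-WEF give
\[
|A_i|\le\frac\alpha{h_1}\sum_{l\in L_1}\lambda_l\le\frac{3\alpha}{2h_1},
\]
because $h_1\varepsilon\le\frac12$. By (a), $\lambda_i\le\frac{3\alpha}{2h_1}+\frac1{2h_1}\le\frac{2\alpha}{h_1}$.

For (c), every $i\in L_t$ satisfies $v_i(A_j)\le\alpha\omega_{t+1}\lambda_i\le\alpha\omega_{t+1}/\omega_t=1/(h_tN_t)$. By~\eqref{eq:avg}, $A_j$ is no longer than one $t$-cell. Each of its intervals therefore overlaps at most two $t$-cells in positive length. So the set $Q_j=\{i\in L_t: v_i(A_j)>0\}$ has at most $2c(A_j)$ members, and~\eqref{eq:avg} gives the displayed inequality. Finally, $\lambda_j\ge\frac1{\alpha n}\ge2\varepsilon$, so (a) implies $\lambda_j\le2|A_j|/\omega_{t+1}\le4\alpha\,c(A_j)\Lambda_t/h_t$.
\end{proof}

Two layers already force quadratically many cuts.

\begin{lemma}\label{lem:twolayers}
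There is an instance with two distinct entitlements in which every $\alpha$-WEF allocation uses at least $\lfloor n^2/4\rfloor/(16\alpha^3)$ cuts, and every proportional $\alpha$-WEF allocation uses at least $\lfloor n^2/4\rfloor/(3\alpha)$ cuts.
\end{lemma}

\begin{proof}
Take $d=2$, $h_1=\lceil n/2\rceil$ and $h_2=\lfloor n/2\rfloor$, so that $h_1h_2=\lfloor n^2/4\rfloor$. Let $A$ be $\alpha$-WEF. We may assume that it has at most $2n^2$ intervals. The pieces of $L_1$ are nonempty, so the number of cuts is at least $\sum_{j\in L_2}c(A_j)$. For $j\in L_2$, Lemma~\ref{lem:layers} gives
\[
\frac1{2\alpha h_1}\le\lambda_j\le\frac{4\alpha\,c(A_j)}{h_1}\cdot\frac{2\alpha}{h_1}.
\]
Hence $c(A_j)\ge h_1/(16\alpha^3)$, which proves the first claim.

If $A$ is also proportional, then $\lambda_i\ge1/W$ for all $i$. By Lemma~\ref{lem:layers}(b),
\[
\sum_{i\in Q_j}\lambda_i\le1+h_1\varepsilon-\frac{h_1-|Q_j|}{W}=\frac{|Q_j|+(W-h_1)+h_1\varepsilon W}{W}\le\frac{|Q_j|+1}{W}\le\frac{3c(A_j)}{W}.
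\]
Agent $j$ has density $1$, so $|A_j|/\omega_2=\lambda_j\ge1/W$. Lemma~\ref{lem:layers}(c) now gives $c(A_j)\ge h_1/(3\alpha)$.
\end{proof}

With more layers, the loss from one layer to the next compounds.

\begin{lemma}\label{lem:manylayers}
Let $d=\lceil2\log_2\alpha\rceil+3$ and $n\ge d$. There is an instance that has no $k$-fragmented $\alpha$-WEF allocation with $k<\lfloor n/d\rfloor/(8\alpha)$.
\end{lemma}

\begin{proof}
Take $d$ layers, each of size at least $\lfloor n/d\rfloor$, and suppose that such an allocation exists. It has at most $2nk\le2n^2$ intervals, and each agent outside $L_1$ has at most $k$. By Lemma~\ref{lem:layers}(c), $\Lambda_{t+1}<\Lambda_t/2$ for all $t<d$. Since $2^{d-1}\ge4\alpha^2$, part (b) yields
\[
\Lambda_d<\frac1{4\alpha^2}\cdot\frac{2\alpha}{h_1}=\frac1{2\alpha h_1}\le\frac1{\alpha W}.
\]
This contradicts part (a).
\end{proof}

\subsection{Exact Envy-Freeness}
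For $\alpha=1$, we make each agent pay one interval for \emph{every} heavier agent.

\paragraph{The instance:} Choose $\theta_2,\dots,\theta_n\in(0,1)$ such that $1,\theta_2,\dots,\theta_n$ are linearly independent over $\mathbb{Q}$. For $2\le j\le n$, let
\[
z_j=(1,\theta_2,\dots,\theta_{j-1})\in\mathbb{R}^{j-1}.
\]
A subspace spanned by at most $j-2$ vectors of $\{0,1\}^{j-1}$ is orthogonal to a nonzero integer vector, so it does not contain $z_j$. There are finitely many such subspaces. Hence there is $\delta\in(0,1]$ such that, for every $j$, the vector $z_j$ has $\ell_\infty$-distance at least $\delta$ from all of them. Fix $\varepsilon>0$ with $4n^3\varepsilon<\delta$.

Agent $j$ has weight $\omega_j$, where $\omega_1=1$, $\omega_2=\varepsilon/n$, and for $j\ge2$,
\[
N_j=\Big\lceil\frac{n^2}{\varepsilon\omega_j}\Big\rceil,\qquad m_j=\frac{\varepsilon}{2nN_j},\qquad\omega_{j+1}=\frac{m_j}3.
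\]
The weights decrease, so $W\le1+\varepsilon$. For $2\le j\le n$, let $B_j$ be the set of points $x$ for which the fractional part of $N_jx$ is less than $\theta_j$, and put $\varphi_j=\mathbf 1_{B_j}-\theta_j$. Define
\begin{equation}\label{eq:dens}
f_1=1,\qquad f_j=\frac1{j-1}\sum_{i<j}f_i+\frac{\varphi_j}{n}\quad(2\le j\le n).
\end{equation}
By induction, $|f_j-1|\le(j-1)/n$ and $\int_0^1f_j=1$. Each agent $j\ge2$ has density $f_j$.

It remains to define $v_1$. The set $B_j$ has at most $2N_j$ boundary points in $(0,1)$. Around each of them place a short open interval, called a \emph{$j$-wall}. Choose the walls so short that all of them together have length at most $\varepsilon\omega_n$. The measure $v_1$ is length, plus an additional mass $m_j$ spread uniformly over each $j$-wall, for every $j\ge2$. Its total is at most $1+\varepsilon$. We do not normalize it, since this does not affect WEF.

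\begin{lemma}\label{lem:exact}
Every WEF allocation of this instance uses at least $\binom n2$ cuts.
\end{lemma}

\begin{proof}
Let $A$ be WEF. We may assume that it has at most $n^2$ intervals. Since $A_1$ is nonempty, it suffices to show that $c(A_j)\ge j-1$ for all $j\ge2$. For $j\ge 2$, put
\[
a_{ij}=\frac1{\omega_j}\int_{A_j}f_i.
\]

We first show that $a_{ij}$ is close to $1$ whenever $i<j$. The function $\varphi_j$ has period $1/N_j$, mean $0$ and absolute value at most $1$. Thus $|\int_{A_j}\varphi_j|\le n^2/N_j\le\varepsilon\omega_j$, and~\eqref{eq:dens} gives
\begin{equation}\label{eq:mean}
\Big|a_{jj}-\frac1{j-1}\sum_{i<j}a_{ij}\Big|\le\varepsilon.
\end{equation}
Agent $1$ does not envy $j$, so
\begin{equation}\label{eq:one}
|A_j|\le v_1(A_j)\le(1+\varepsilon)\omega_j.
\end{equation}
In particular, $a_{1j}\le1+\varepsilon$. For $i\ge2$, WEF says that $a_{ij}\le a_{ii}$. By~\eqref{eq:mean} and induction on $j$, we get $a_{jj}\le1+j\varepsilon$. Therefore $a_{ij}\le1+n\varepsilon$ for all $i<j$.

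By Observation~\ref{obs:share}, $a_{jj}\ge1/W\ge1-\varepsilon$. So the average in~\eqref{eq:mean} is at least $1-2\varepsilon$, and each $a_{ij}$ with $i<j$ is at least $(j-1)(1-2\varepsilon)-(j-2)(1+n\varepsilon)\ge1-n^2\varepsilon$. We conclude that
\[
|a_{ij}-1|\le n^2\varepsilon\qquad\text{for all }i<j.
\]

Now fix $j\ge 2$. For $2\le i<j$, equation~\eqref{eq:dens} gives
\[
\frac1{\omega_j}\Big|\int_{A_j}\varphi_i\Big|=n\,\Big|a_{ij}-\frac1{i-1}\sum_{l<i}a_{lj}\Big|\le2n^3\varepsilon.
\]
Also, $|A_j\cap B_i|=\int_{A_j}\varphi_i+\theta_i|A_j|$ and $|A_j|=a_{1j}\omega_j$. Let $A'_j$ be $A_j$ with all walls removed, and set
\[
y=\frac1{\omega_j}\big(|A'_j|,\ |A'_j\cap B_2|,\ \dots,\ |A'_j\cap B_{j-1}|\big).
\]
Removing the walls changes each coordinate by at most $\varepsilon$. Hence
\[
\|y-z_j\|_\infty\le2n^3\varepsilon+n^2\varepsilon+\varepsilon<\delta.
\]

Finally, let $I$ be a maximal interval of $A_j$ and let $2\le i<j$. Agent $1$ values each $i$-wall at least $m_i\ge3\omega_j$. By~\eqref{eq:one}, $I$ contains no entire $i$-wall. It follows that $\mathbf 1_{B_i}$ is constant on $I\cap A'_j$, since two points outside the walls with different values would have an entire $i$-wall between them. Thus $I$ contributes to $y$ a multiple of a single vector of $\{0,1\}^{j-1}$. So $y$ lies in the span of $c(A_j)$ such vectors, and the choice of $\delta$ forces $c(A_j)\ge j-1$.
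\end{proof}

\section{Algorithm}
We now prove the upper bounds. The procedures below call Lemma~\ref{lem:split} as a subroutine. They are existence proofs, and we make no claim about their query complexity. We begin with two direct constructions.

\begin{observation}\label{obs:agree}
Every instance has a WEF allocation with at most $2(n-1)^2$ cuts, and a WEF allocation that is $9n$-fragmented.
\end{observation}

\begin{proof}
It suffices to make each $A_j$ a $w_j$-fraction of the cake for $v_1,\dots,v_n$. Cutting off one piece at a time takes $n-1$ applications of Lemma~\ref{lem:split}(a), each with at most $2(n-1)$ cuts. Using Lemma~\ref{lem:split}(b) instead gives $c(A_j)\le1+8n$.
\end{proof}

\begin{lemma}\label{lem:prop}
Every instance has a proportional $\alpha$-WEF allocation with at most $2n\lceil\log_2n\rceil+4n^2/\alpha$ cuts.
\end{lemma}

\begin{proof}
Partition the agents into $q=\lceil n/\lfloor\alpha\rfloor\rceil$ groups of size at most $\alpha$. For each group $G$, let $v_G=\sum_{i\in G}v_i$. Start with all agents sharing the whole cake. Whenever a set $I$ of at least two agents shares a piece, divide $I$ into two halves whose sizes differ by at most one. Split the piece in the ratio of their total entitlements, using Lemma~\ref{lem:split}(a) for the measures $v_i$ with $i\in I$ and all the measures $v_G$.

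In the end, $v_j(A_j)=w_j$ for every $j$, so the allocation is proportional. For $i\in G$, we have $v_i(A_j)\le v_G(A_j)=|G|\,w_j\le\alpha w_j$, so it is $\alpha$-WEF. There are $n-1$ splits, and the split of $I$ costs at most $2|I|+2(q-1)$ cuts. Each agent takes part in at most $\lceil\log_2n\rceil$ splits, and $q-1\le2n/\alpha$.
\end{proof}

The rest of this section saves a factor of order $\log\alpha$ when proportionality is not required.

\paragraph{Parameters:} Assume $\alpha\ge512$ and put
\[
\beta=\frac\alpha2,\qquad g=\Big\lfloor\frac{\beta\ln\beta}{16}\Big\rfloor,\qquad q=\Big\lceil\frac ng\Big\rceil,\qquad\theta=1-\frac2\beta,\qquad\Gamma=\beta^{1/4}.
\]
For $\beta\ge256$, we have $\theta\ge e^{-4/\beta}$ and $4\ln\beta+16\le\beta^{3/4}$. These imply
\begin{equation}\label{eq:par}
\theta^{-g}\le\Gamma,\qquad32g\Gamma\le\beta^2,\qquad16\Gamma\Big(\frac{4g}\beta+1\Big)\le\beta.
\end{equation}
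Number the agents so that $w_1\ge\dots\ge w_n$. Write them in this order, row by row, into a table with $q$ columns. The table has at most $g$ rows, and $\row(i)$ denotes the row of agent $i$.

\paragraph{States and trades:} A state consists of disjoint pieces $A_1,\dots,A_n$ and positive \emph{targets} $\tau_1,\dots,\tau_n$. The \emph{pool} $P$ is the rest of the cake. We write $\mu_i=v_i/\tau_i$, and $\mu_G=\sum_{i\in G}\mu_i$ for a set $G$ of agents. We maintain three invariants for all $i$ and $j$:
\begin{itemize}
\item[(I1)] $\mu_i(A_i)=w_i$, or else $A_i=\emptyset$ and $\tau_i=\frac1{2\alpha}$;
\item[(I2)] $\mu_i(A_j)\le\beta w_j$;
\item[(I3)] $c(A_i)\le40q(1+nw_i)$.
\end{itemize}
They hold initially, when all pieces are empty and all targets equal $\frac1{2\alpha}$. By (I3), we have $c(P)\le80nq+1\le81nq$.

\begin{definition}
A piece $T\subseteq P$ is an \emph{upgrade} for agent $i$ if
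\[
\mu_i(T)=2w_i,\qquad\mu_l(T)\le\beta w_i\ \text{ for all }l\in[n],\qquad c(T)\le\frac{w_i}4\,c(P)+40q.
\]
When $i$ \emph{trades} for $T$, her old piece returns to the pool, $A_i$ becomes $T$, and $\tau_i$ is doubled.
\end{definition}

\begin{observation}\label{obs:trade}
Trades preserve the invariants, and every sequence of trades is finite.
\end{observation}

\begin{proof}
A trade by $i$ halves $\mu_i$ and leaves the other measures unchanged. This gives (I1) and (I2). Invariant (I3) follows from $c(P)\le81nq$. After the trade, $\tau_i=v_i(A_i)/w_i\le1/w_i$, so $\tau_i$ can be doubled only finitely often.
\end{proof}

\paragraph{Offers:} In each round, choose an agent $p$ who maximizes $\mu_i(P)\,\theta^{\row(i)}$ over all $i$. By this choice and~\eqref{eq:par}, every agent $i$ satisfies
\begin{equation}\label{eq:pivot}
\mu_i(P)\le\theta^{\row(p)-\row(i)}\mu_p(P)\le\Gamma\mu_p(P).
\end{equation}
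Depending on whether $\mu_p(P)\ge8$, Sections~\ref{sec:rich} and~\ref{sec:poor} define a set $D$ of agents and an \emph{offer} $S_j\subseteq P$ for each $j\in D$. Agent $i$ \emph{objects} to $S_j$ if $\mu_i(S_j)>\beta w_j$. In both cases the offers will have three properties:
\begin{itemize}
\item[(O1)] $\mu_G(S_j)\le16g\Gamma w_j$ for every column $G$;
\item[(O2)] $c(S_j)\le2w_j\,c(P)+24q$;
\item[(O3)] if $i$ objects to $S_j$, then $2w_i\le\beta w_j$.
\end{itemize}
These properties turn any objection into progress.

\begin{lemma}\label{lem:object}
If $S_j$ satisfies (O1)--(O3) and $i$ objects to $S_j$, then $S_j$ contains an upgrade for $i$.
\end{lemma}

\begin{proof}
Let $t=2w_i/\mu_i(S_j)$. By the objection and (O3), $t<2w_i/(\beta w_j)\le1$. Use Lemma~\ref{lem:split}(b) to take a $t$-fraction $T$ of $S_j$ for $\mu_i$ and the $q$ column measures $\mu_G$. Then $\mu_i(T)=2w_i$. For an agent $l$ in column $G$, (O1) and~\eqref{eq:par} give
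\[
\mu_l(T)\le t\,\mu_G(S_j)\le\frac{32g\Gamma}\beta\,w_i\le\beta w_i.
\]
We used at most $2q$ measures, so by (O2),
\[
c(T)\le t\,c(S_j)+16q\le\frac{4w_i}\beta\,c(P)+40q\le\frac{w_i}4\,c(P)+40q.\qedhere
\]
\end{proof}

Algorithm~\ref{alg} summarizes the procedure.

\begin{algorithm}[t]
\caption{An $\mathcal{O}(q)$-fragmented $\alpha$-WEF allocation.}\label{alg}
\begin{algorithmic}[1]
\State Set $A_i\gets\emptyset$ and $\tau_i\gets\frac1{2\alpha}$ for all $i$.
\Loop
\State Choose $p$ maximizing $\mu_p(P)\,\theta^{\row(p)}$, and construct the offers $(S_j)_{j\in D}$.
\If{some agent $i$ objects to some offer $S_j$}
\State Agent $i$ trades for an upgrade inside $S_j$.
\ElsIf{$\mu_p(P)\ge8$}
\State Agent $p$ trades for $S_p$.
\Else
\State Add $S_j$ to $A_j$ for every $j\in D$, and \textbf{return} the allocation.
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Case $\mu_p(P)\ge8$}\label{sec:rich}
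Let $D=\{p\}$ and $U=\{i:\row(i)\le\row(p)\}$. Put $t=2w_p/\mu_p(P)\le w_p/4$. By Lemma~\ref{lem:split}(b), take a $t$-fraction $S_p$ of $P$ for $\mu_p$ and the measures $\mu_G$ and $\mu_{G\cap U}$, where $G$ ranges over the columns.

\begin{lemma}\label{lem:rich}
The offer $S_p$ satisfies (O1)--(O3). If nobody objects to it, then it is an upgrade for $p$.
\end{lemma}

\begin{proof}
A column has at most $g$ agents, so~\eqref{eq:pivot} gives $\mu_G(S_p)\le t\,g\Gamma\mu_p(P)=2g\Gamma w_p$. This proves (O1). We used at most $3q$ measures, so $c(S_p)\le\frac{w_p}4c(P)+24q$. This proves (O2).

A column contains at most one agent from each row. So for $i\in G\cap U$, the first inequality in~\eqref{eq:pivot} gives
\[
\mu_i(S_p)\le t\,\mu_{G\cap U}(P)\le t\,\mu_p(P)\sum_{a\ge0}\theta^a=2w_p\cdot\frac\beta2=\beta w_p.
\]
Hence any objecting agent $i$ lies in a later row than $p$, and so $w_i\le w_p$. This proves (O3).

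Finally, $\mu_p(S_p)=2w_p$. Together with the bound on $c(S_p)$, this makes $S_p$ an upgrade if nobody objects.
\end{proof}

\subsection{Case $\mu_p(P)<8$}\label{sec:poor}
Let $D=\{j:w_j\ge\frac1{2n}\}$ and $U=\{i:w_i>\frac\beta{4n}\}$. The total entitlement $w(D)$ of $D$ is at least $\frac12$. For $j\in D$, put $t_j=w_j/w(D)\le2w_j$. By Lemma~\ref{lem:split}(b), partition $P$ into $t_j$-fractions $S_j$ for the measures $\mu_G$ and $\mu_{G\cap U}$, where $G$ ranges over the columns.

\begin{lemma}\label{lem:poor}
The offers $S_j$ satisfy (O1)--(O3). If nobody objects to any of them, then Algorithm~\ref{alg} returns a $266q$-fragmented $\alpha$-WEF allocation.
\end{lemma}

\begin{proof}
By~\eqref{eq:pivot}, $\mu_i(P)\le8\Gamma$ for all $i$. Thus $\mu_G(S_j)\le2w_j\cdot8g\Gamma$, which is (O1). Property (O2) holds because we used $2q$ measures.

The set $U$ is an initial segment of the agents, with fewer than $4n/\beta\le4gq/\beta$ members. Each column therefore contains at most $4g/\beta+1$ of them. For $i\in G\cap U$, \eqref{eq:par} gives
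\[
\mu_i(S_j)\le t_j\,\mu_{G\cap U}(P)\le2w_j\cdot8\Gamma\Big(\frac{4g}\beta+1\Big)\le\beta w_j.
\]
Hence any objecting agent $i$ lies outside $U$, and $2w_i\le\frac\beta{2n}\le\beta w_j$. This proves (O3).

Now suppose that nobody objects. Let $Z_j=A_j\cup S_j$, where $S_j=\emptyset$ for $j\notin D$. The pieces $Z_j$ partition the cake. By (I2),
\begin{equation}\label{eq:final}
\mu_i(Z_j)\le2\beta w_j=\alpha w_j\qquad\text{for all }i,j.
\end{equation}
Summing over $j$ gives $1/\tau_i\le\alpha$. So no target still has its initial value, and (I1) yields $\mu_i(Z_i)\ge w_i$. Together with~\eqref{eq:final}, this shows that $Z$ is $\alpha$-WEF. By (I3) and (O2),
\[
c(Z_j)\le40q(1+nw_j)+162\,q\,nw_j+24q\le266q\lceil nw_j\rceil.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:frag}
For every $\alpha\ge1$, every instance has a $k$-fragmented $\alpha$-WEF allocation with $k=\mathcal{O}\big(1+\frac n{\alpha\log2\alpha}\big)$.
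\end{theorem}

\begin{proof}
For $\alpha<512$, use Observation~\ref{obs:agree}. Otherwise run Algorithm~\ref{alg}. By Lemmas~\ref{lem:object}, \ref{lem:rich} and~\ref{lem:poor}, each round either performs a trade or returns a $266q$-fragmented $\alpha$-WEF allocation. By Observation~\ref{obs:trade}, the algorithm eventually returns. The bound follows from $q=\lceil n/g\rceil$ and $g=\Theta(\alpha\log\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:exact}, Observation~\ref{obs:agree} and Lemma~\ref{lem:twolayers}. Part (ii) follows from Lemmas~\ref{lem:twolayers} and~\ref{lem:prop}, since $n\log_2n\le n^2/\alpha$ in the stated range. In part (iii), the upper bound is Theorem~\ref{thm:frag}. For the lower bound, clearly $k\ge1$, which suffices if $n<\lceil2\log_2\alpha\rceil+3$. For all other $n$, combine this with Lemma~\ref{lem:manylayers}.
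\end{proof}

\noindent\textbf{Remark:} Two finer questions remain open. For exact WEF, our bounds leave the coefficient of $n^2$ between $\frac12$ and $2$. For $\alpha$-WEF without proportionality, Theorem~\ref{thm:main}(iii) is tight for individual fragmentation. For the \emph{total} number of cuts, however, we only have the bounds $\Omega(n+n^2/\alpha^3)$ and $\mathcal{O}\big(n+\frac{n^2}{\alpha\log2\alpha}\big)$, which match for constant $\alpha$ but not in general.

\end{document}
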